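# Fractional sums of the von Mangoldt and divisor functions: the exponents 11/24 and 4/9

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the asymptotic formula for $\sum_{n\le x}\Lambda(\lfloor x/n\rfloor)$ with error $O(x^{11/24+\varepsilon})$. The best previous exponent was $7/15$. The same bound holds for $\mu$, $\omega$ and all $\tau_r$. For $\tau$ and $2^\omega$ we obtain the exponent $4/9$, improving $5/11$.

## 1. Introduction

For an arithmetic function $f(n)\ll n^\varepsilon$, put
$$R_f(x)=\sum_{n\le x}f\Big(\Big\lfloor \frac xn\Big\rfloor\Big)-x\sum_{n\ge1}\frac{f(n)}{n(n+1)} .$$
One always has $R_f(x)\ll x^{1/2+\varepsilon}$. Improving work of Ma–Wu and Ma–Sun, Bordellès [2] proved $R_f(x)\ll x^{\theta+\varepsilon}$ with $\theta=97/203$ for $\Lambda$ and $\theta=19/40$ for $\tau$. He also treated several other functions.

For $\Lambda$, the exponent has since been lowered to $9/19$ by Liu–Wu–Yang [11], $92/195$ by Zhang [17], $8/17$ by Zhai [16], $22/47$ by Lü–Xu [12], and $7/15$ by Chen–Hu–Wu. I quote the last result from Yang [15], who reports it as the record in October 2026. The table lists the best exponents known to me.

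| $f$ | Bordellès [2] | Best previous | This paper |
|---|---|---|---|
| $\Lambda$ | $97/203$ | $7/15=0.4666\ldots$ (Chen–Hu–Wu) | $11/24=0.4583\ldots$ |
| $\tau_r$, $r\ge3$ | $283/574$ for $r=3$ | $8/17=0.4705\ldots$ (Zhai [16]) | $11/24$ |
| $\omega$ | $455/914$ | $8/17$ (Zhai [16]) | $11/24$ |
| $\mu$, $\mathbf 1_{\mathbb P}$ | not treated | $8/17$ (Zhai [16]) | $11/24$ |
| $\tau$ | $19/40$ | $5/11=0.4545\ldots$ (Stucky [14]) | $4/9=0.4444\ldots$ |
| $2^\omega$ | $97/202$ | $5/11$ (Feng–Wu [3]) | $4/9$ |

Here $\mathbf 1_{\mathbb P}$ is the indicator function of the primes. Call a real function $g$ *sparse* if $g(n)\ll n^\varepsilon$ and $\sum_{n\le y}|g(n)|\ll y^{1/2+\varepsilon}$ for every $\varepsilon>0$.

**Theorem 1.** *For every $\varepsilon>0$,*
$$\sum_{n\le x}\Lambda\Big(\Big\lfloor \frac xn\Big\rfloor\Big)=x\sum_{n\ge1}\frac{\Lambda(n)}{n(n+1)}+O_\varepsilon\big(x^{11/24+\varepsilon}\big).$$
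*More generally, $R_f(x)\ll_{f,\varepsilon}x^{11/24+\varepsilon}$ whenever $f$ is a finite Dirichlet convolution whose factors are $\mathbf 1$, $\log$, $\mu$, $\Lambda$, $\mathbf 1_{\mathbb P}$ or sparse functions.*

This class contains $\tau_r$, $\omega=\mathbf 1*\mathbf 1_{\mathbb P}$, $\tau^2$ and the Liouville function.

**Theorem 2.** *For $f=\tau$ and $f=2^\omega$ we have $R_f(x)\ll_\varepsilon x^{4/9+\varepsilon}$.*

Both theorems are unconditional. We claim no improvement for $\mu^2$, which is also treated in [2].

**Method and credits.** Theorem 1 rests on a new Type II estimate, Proposition 4. As in Fouvry–Iwaniec [4], we apply a short Weyl shift. We then keep the Fourier variable $h$ together with the long variable $n$, and use the *fourth* moment of the resulting double sum. Poisson summation merges $h$ with the dual of $n$ into one short variable, to which the theorem of Robert and Sargos [13] applies. A related fourth moment occurs in Ivić–Zhai [8]. We also need a short-shift form of the Robert–Sargos theorem, which we prove by adapting their iteration.

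For Theorem 2, Stucky applied an estimate of Jutila [10] for each $h$ separately. We gain from the average over $h$. We use Jutila's idea of combining rational approximation with Voronoi summation. This is followed by an average over prime moduli, Cauchy's inequality and Poisson summation, in the spirit of Aggarwal–Holowinsky–Lin–Qi [1].

## 2. Notation and standard tools

We write $e(t)=e^{2\pi it}$, and $h\sim H$ for $H\le h<2H$. The notation $A\lessapprox B$ means $A\ll_\varepsilon x^\varepsilon B$ for every $\varepsilon>0$. A quantity is *negligible* if it is $O(x^{-A})$ with $A$ as large as we please. A *weight* is a smooth function supported in a fixed compact subinterval of $(0,\infty)$, whose derivatives of each order are bounded independently of all parameters.

**(A) Second derivative tests** [5, Chapters 2–3]. If $|F''|\asymp\kappa$ on an interval of length $O(N)$, where $N\gg1$, then over that interval
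$$\sum e(F(n))\ll N\kappa^{1/2}+\kappa^{-1/2}.$$
If $|F''|\ge\kappa$ on an interval, then $\int e(F)\ll\kappa^{-1/2}$ over it. Weights may be inserted by partial summation or integration.

**(B) Integration by parts.** Suppose $w$ is smooth, with bounded support and bounded derivatives. If $|F'|\gg Z\ge1$ and $F^{(r)}\ll_r Z$ for $r\ge2$ on the support, then $\int w\,e(F)\ll_A Z^{-A}$.

**(C) Stationary phase** [7, Theorems 7.7.1 and 7.7.5]. Let $\Omega\subset\mathbb R^n$ be a fixed bounded open box. Let $\phi$ (real) and $w$ have bounded derivatives of every order on $\Omega$, with $w$ supported in a fixed compact subset. Suppose that $|\det\phi''|\gg1$ and that $\nabla\phi$ is injective. Then, for fixed $A$ and $Z\ge1$,
$$\int w(u)e\big(Z(\phi(u)-\xi\cdot u)\big)du=Z^{-n/2}w^*(\xi)\,e\big(Z(\phi(u_\xi)-\xi\cdot u_\xi)\big)+O\big((Z+Z|\xi|)^{-A}\big),$$
where $\nabla\phi(u_\xi)=\xi$. The amplitude $w^*$ is a polynomial in $1/Z$. Its coefficients are supported in $\nabla\phi(\operatorname{supp}w)$ and have bounded derivatives in $\xi$. For bounded $\xi$, the function $w$ may also depend smoothly on $\xi$.

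**(D) Close pairs.** For a finite family of reals $y_i$, let $\mathcal N(\delta)$ count the pairs with $|y_i-y_j|\le\delta$. Cut $\mathbb R$ into intervals $c$ of length $\delta$, and let $\nu_c$ count the $y_i$ in $c$. Then $\mathcal N(\delta)\asymp\sum\nu_c^2$, and hence
$$\mathcal N(K\delta)\ll K\mathcal N(\delta)\qquad(K\ge1).\tag{1}$$
For $a_i\ge0$, positivity of the Fejér kernel gives
$$\sum_{|y_i-y_j|\le1/T}a_ia_j\ll\frac1T\int_0^T\Big|\sum_i a_ie(ty_i)\Big|^2dt.\tag{2}$$
For weights $w_i$, two integrations by parts and (1) give
$$\int\Big|\sum_i w_i(u)e(Tuy_i)\Big|^2du\ll\sum_{i,j}(1+T|y_i-y_j|)^{-2}\ll\mathcal N(1/T).\tag{3}$$

## 3. Reduction to exponential sums

Let $x$ be large. Put $E=x^{11/24}$ for Theorem 1 and $E=x^{4/9}$ for Theorem 2, and set $W=x/E^2$. With $\psi(t)=t-\lfloor t\rfloor-\frac12$, we have $R_f(x)=\sum_d f(d)\rho(d)$, where
$$\rho(d)=\Big\lfloor\frac xd\Big\rfloor-\Big\lfloor\frac x{d+1}\Big\rfloor-\frac{x}{d(d+1)}=\psi\Big(\frac x{d+1}\Big)-\psi\Big(\frac xd\Big).$$
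The first expression shows, by telescoping, that $d\gg x/E$ contributes $\lessapprox E$. The second shows the same for $d\ll E$. By a smooth dyadic partition, it remains to bound $\sum_d f(d)w(d/D)\rho(d)$ for $E\le D\le x/E$, where $w$ is a real weight supported in $[1/2,2]$.

Let $1\le h\le2D/E$, $\delta\in\{0,1\}$ and $1\le m\ll D$. Then $E\le hx/D\le2x/E$ and $DE^{-1/2}\le E$. Thus (A) gives, over any interval of integers $n\asymp D/m$,
$$\sum_n e\Big(\frac{hx}{mn+\delta}\Big)\ll (x/E)^{1/2}+E/m.\tag{4}$$

Vaaler's theorem [5, Theorem A.6] provides coefficients $c_h\ll1/|h|$ with
$$\Big|\psi(t)-\sum_{0<|h|\le H_1}c_he(ht)\Big|\le\frac1{2H_1+2}\sum_{|h|\le H_1}\Big(1-\frac{|h|}{H_1+1}\Big)e(ht).$$
Take $H_1=\lfloor D/E\rfloor$. By (4) with $m=1$, the right side at $t=x/(d+\delta)$ has sum $O(E)$ over $d\asymp D$.

Since $f$ is real, negative $h$ are handled by conjugation. It therefore suffices to prove
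$$\mathcal T(f):=\frac1H\sum_{h\sim H}\Big|\sum_d f(d)w(d/D)\Psi_h(d)\Big|\lessapprox E,\qquad \Psi_h(d)=e\Big(\frac{hx}{d+1}\Big)-e\Big(\frac{hx}d\Big),\tag{5}$$
for $E\le D\le x/E$ and $1\le H\le D/E$. We put
$$X=Hx/D,\qquad U=Hx/D^2,$$
and note that
$$H\le W,\qquad X\le x/E,\qquad U\le W.\tag{6}$$

## 4. A spacing lemma for short shifts

For $\alpha\in\{-1,\frac12\}$ put $g_\alpha(u)=u^\alpha/\alpha$. Given $0<J\le M$, write
$$\Delta(m,j)=g_\alpha\Big(\frac{m+j}M\Big)-g_\alpha\Big(\frac mM\Big).$$
Fix $C\ge2$. Let $\mathcal B_\alpha(M,J,T)$ count the integers $m,m'\in[M/C,CM]$ and $j,j'\in[J/C,CJ]$ with
$$|\Delta(m,j)-\Delta(m',j')|\le1/T.$$

**Lemma 3.** *For all $T>0$,*
$$\mathcal B_\alpha(M,J,T)\ll_{C,\varepsilon}JM^{1+\varepsilon}(1+M^2/T).$$

*Proof.* The count is zero unless $J\gg1$, so we may assume that $M$ is large. By (1) and monotonicity it suffices to treat $T=M^2$.

Let $\mathsf P(\beta)$ be the assertion that
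$$\mathcal B_\alpha(M,J,M^2)\ll_{C,\varepsilon} JM^{1+\beta+\varepsilon}$$
for both values of $\alpha$ and all $C,\varepsilon,J,M$. Given $m,j,m'$, there are $O(1)$ choices of $j'$, so $\mathsf P(1)$ holds. We show that $\mathsf P(\beta)$ implies $\mathsf P(\beta/(1+\beta))$. This gives $\mathsf P(1/n)$ for every $n$, and hence the lemma.

Put $\lambda=J/M$, $T_0=M^{1+1/(1+\beta)}\le M^2$ and $g=g_\alpha$. Choose a weight $w_0\ge0$ equal to $1$ on $[1/C,C]$, and set
$$\Phi(t)=\sum_{m,j}w_0(m/M)w_0(j/J)e(t\Delta(m,j)).$$
By (2),
$$\mathcal B_\alpha(M,J,M^2)\ll \frac1{T_0}\int_0^{T_0}|\Phi(t)|^2dt.\tag{7}$$
The range $t\le 2M^\varepsilon/\lambda$ contributes $O(JM^{3+\varepsilon})$ to the integral, trivially.

Now let $t\sim T$, where $M^\varepsilon/\lambda\le T\le T_0$. We have
$$t\Delta(Mu,Js)=\lambda t\,\phi(u,s),\qquad \phi(u,s)=\int_0^sg'(u+\lambda r)\,dr.$$
For $u,s\asymp1$, the derivatives of $\phi$ are bounded uniformly in $\lambda\in(0,1]$, and
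$$\det\phi''=-g''(u)g''(u+\lambda s).$$
The gradient is injective because $\phi_s=g'(u+\lambda s)$ and $\phi_s-\lambda\phi_u=g'(u)$. So we may apply Poisson summation in $(m,j)$, followed by (C) with $Z=\lambda t\ge M^\varepsilon$.

At the frequency $(-l,k)$, the phase is
$$\Big[tg\Big(\frac{m+j}M\Big)-k(m+j)\Big]-\Big[tg\Big(\frac mM\Big)-(k+l)m\Big].$$
A stationary point satisfies $kM/t=g'(u+\lambda s)$ and $(k+l)M/t=g'(u)$. Since $g'$ is positive and decreasing, this forces
$$k\asymp M^*:=T/M,\qquad l\asymp J^*:=\lambda M^*.$$
Let $\alpha^*$ be the other element of $\{-1,\frac12\}$. The stationary value of $g_\alpha(u)-\kappa u$ is $-g_{\alpha^*}(\kappa)$. Hence
$$\Phi(t)=\frac{M^2}{T}\sum_{k\asymp M^*}\sum_{l\asymp J^*}w_{k,l}(t/T)\,e\big(T(t/T)^{1-\alpha^*}\Delta^*(k,l)\big)+O(M^{-10}).$$
Here the $w_{k,l}$ are weights, and $\Delta^*$ is defined with $\alpha^*,M^*$ in place of $\alpha,M$.

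Substitute $u=(t/T)^{1-\alpha^*}$ and use (3). As $T\le M^2$, we have $T\ge(M^*)^2$. So $\mathsf P(\beta)$ applies, with a larger $C$, and gives
$$\int_T^{2T}|\Phi|^2\ll\frac{M^4}T\mathcal B_{\alpha^*}(M^*,J^*,T)+1\ll JM^{1+\varepsilon}\,T\,(T/M)^\beta+1 .$$
Summing over dyadic $T$ in (7), we obtain
$$\mathcal B_\alpha(M,J,M^2)\ll JM^{1+\varepsilon}\big(M^2/T_0+(T_0/M)^\beta\big)\ll JM^{1+\beta/(1+\beta)+\varepsilon}.\qquad\square$$

We also use the Robert–Sargos bound [13, Theorem 2]:
$$\#\big\{r_1,\dots,r_4\asymp R:\ |\sqrt{r_1}+\sqrt{r_2}-\sqrt{r_3}-\sqrt{r_4}|\le\sqrt R/T\big\}\ll R^{2+\varepsilon}(1+R^2/T).\tag{8}$$
It can also be deduced from Lemma 3 and (D), by splitting the family $\sqrt r-\sqrt{r'}$ according to the sign and dyadic size of $r-r'$.

## 5. The Type II estimate

In Sections 5 and 6, $E=x^{11/24}$ and $W=x^{1/12}$. Thus $D,X\le x^{13/24}$.

**Proposition 4.** *Let $MN\asymp D$, $D^{1/3}\ll M\ll D^{1/2}$ and $|a_m|\le1$. Then*
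$$\mathcal S:=\sum_{h\sim H}\sum_{n\asymp N}\Big|\sum_{m\asymp M}a_me\Big(\frac{hx}{mn}\Big)\Big|\lessapprox D\,(H/W)^{1/2}.$$

*Proof.* **Step 1: a short shift.** Put $J=\lceil HW\rceil$. Since $HW\le Dx^{-3/8}\le D^{1/3}x^{-1/72}$, we have $J\le M$.

Apply Cauchy's inequality in $(h,n)$, and majorize the range of $n$ by a weight $w_0(n/N)\ge0$. Then use the Weyl–van der Corput inequality
$$\Big|\sum_{m\asymp M} z_m\Big|^2\ll \frac MJ\sum_{|j|<J}\Big(1-\frac{|j|}J\Big)\sum_m z_m\overline{z_{m+j}}.$$
This gives
$$\mathcal S^2\ll\frac{H^2D^2}{J}+\frac{HNM}J\sum_{1\le j<J}\sum_{m\asymp M}|G(v_{m,j})|,\tag{9}$$
where
$$G(v)=\sum_{h\sim H}\sum_nw_0(n/N)e(vh/n),\qquad v_{m,j}=\frac xm-\frac x{m+j}.$$
The first term in (9) is at most $HD^2/W$. For $1\le J_1\le J$, define $\Theta$ by
$$\sum_{j\sim J_1}\sum_{m\asymp M}|G(v_{m,j})|=JM(HN)^{1/2}\,\Theta .$$
By (9), it suffices to show that $\Theta^2\lessapprox N/(HW^2)$. Since $D/H\ge E$, this follows from
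$$\Theta^2\lessapprox x^{7/24}/M,\tag{10}$$
which we now prove.

**Step 2: moments of $G$.** Put
$$V=\frac{xJ_1}{M^2},\qquad Z=\frac{VH}N\asymp\frac{XJ_1}M,\qquad R=\frac{HZ}N.$$
Then $Z\gg xD^{-3/2}\ge x^{3/16}$ and $R\le Z$. The points $v_{m,j}/V$ lie in a fixed compact interval $I\subset(0,\infty)$.

For $u\asymp1$, Poisson summation in $n$ and (C) give, up to a negligible error,
$$G(Vu)=\frac N{\sqrt Z}\sum_{h\sim H}\sum_{k\asymp Z/N}w_{h,k}(u)\,e\big(2Z\sqrt u\,\sqrt{hk/R}\big),$$
with weights $w_{h,k}$. If this sum is empty, there is nothing to prove. Otherwise $R\gg1$, and each integer $r\asymp R$ has $\lessapprox1$ representations as $hk$.

Apply (3), in the variable $\sqrt u$, to this sum and to its square. For the square, use (8). Since $N^2R/Z=HN$, we get
$$\int_{u\asymp1}|G(Vu)|^2du\lessapprox HN,\qquad\int_{u\asymp1}|G(Vu)|^4du\lessapprox(HN)^2(1+R^2/Z).$$
The same bounds hold for $Z^{-1}\frac d{du}G(Vu)$. Indeed, this is the same sum with $w_0(y)$ replaced by $2\pi i(h/H)w_0(y)/y$.

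Cover $I$ by consecutive intervals $c$ of length $1/Z$, and let $G_c=\sup_{u\in c}|G(Vu)|$. The elementary inequality
$$\sup_c|F|^p\ll Z\int_c\big(|F|^p+|F'/Z|^p\big)\qquad(p=2,4)$$
yields
$$\sum_cG_c^2\lessapprox HNZ,\qquad\sum_cG_c^4\lessapprox(HN)^2(Z+R^2).\tag{11}$$

**Step 3: spacing.** Let $\nu_c$ count the pairs $(m,j)$ with $v_{m,j}/V\in c$. We have $v_{m,j}=(x/M)\Delta(m,j)$ with $\alpha=-1$. So each $c$ corresponds to an interval of length $MN/(Hx)\asymp1/X$ for $\Delta$. By Lemma 3,
$$\sum_c\nu_c\ll JM,\qquad\sum_c\nu_c^2\lessapprox JM(1+M^2/X).\tag{12}$$
We bound $\sum_c\nu_cG_c$ in two ways, using $Z\ll XJ/M$ and $R\ll HXJ/D\le WJ$.

*Case 1: $M\ge x^{1/4}$ or $M^2\ge X$.* Cauchy's inequality, (11) and (12) give
$$\Theta^2\lessapprox1+X/M^2.$$
We have $1\ll x^{7/24}/M$, because $M\ll x^{13/48}$. This settles the case $M^2\ge X$. If $M\ge x^{1/4}$, then also $X/M^2\le x^{13/24-1/4}/M=x^{7/24}/M$. So (10) holds.

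*Case 2: $M<x^{1/4}$ and $M^2<X$.* By Hölder's inequality,
$$\sum_c\nu_cG_c\le\Big(\sum\nu_c\Big)^{1/2}\Big(\sum\nu_c^2\Big)^{1/4}\Big(\sum G_c^4\Big)^{1/4}\lessapprox(JM)^{3/4}(HN)^{1/2}(Z+R^2)^{1/4}.$$
Since $J\ll W^2$ by (6),
$$\Theta^4\lessapprox\frac{Z+R^2}{JM}\ll\frac{X+W^2JM}{M^2}\ll\frac{x^{13/24}+x^{1/3}x^{1/4}}{M^2}\ll\frac{x^{7/12}}{M^2}.$$
This is (10). $\square$

**Corollary 5.** *With $M,N$ as above, let $a,b\lessapprox1$ be supported on $m\asymp M$ and $n\asymp N$ respectively. Then $\mathcal T(a*b)\lessapprox E$.*

*Proof.* For $d=mn\asymp D$,
$$\Psi_h(d)=e(hx/d)\big(e(-hx/d^2)-1\big)+O(U/D).$$
The error contributes $\lessapprox U\le E$.

Let $w_1$ be a weight equal to $1$ on the range of $hx/(Ud^2)$, and put
$$F(s)=w_1(\exp s)\big(e(-U\exp s)-1\big).$$
Then $\|F\|_2\ll1$ and $\|F'\|_2\ll U$. Splitting the frequencies at $|t|=U$, Cauchy's inequality and Plancherel's theorem give
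$$\|\widehat F\|_1\ll U^{1/2}\|F\|_2+U^{-1/2}\|F'\|_2\ll U^{1/2}.$$
By Fourier inversion,
$$e(-hx/d^2)-1=\int\widehat F(t)\Big(\frac{hx}{Um^2n^2}\Big)^{2\pi it}dt,$$
which separates the variables. Mellin inversion separates them in $w(mn/D)$ at cost $O(1)$. The unimodular factors in $m$ are absorbed into $a_m$. Proposition 4 now gives
$$\mathcal T(a*b)\lessapprox E+\frac{U^{1/2}}H\,D\,(H/W)^{1/2}=E+(x/W)^{1/2}=2E.\qquad\square$$

## 6. Proof of Theorem 1

Put $Y=(2D)^{1/3}$. Call a function *short* if it is $\lessapprox1$ and supported on $n\le Y$. Call it *smooth* if it equals $n^{-\sigma}$ or $n^{-\sigma}\log n$ with $0\le\sigma\le1$.

We first show that
$$\mathcal T(g_1*\dots*g_k)\lessapprox E\tag{13}$$
uniformly, when $k$ is fixed and each $g_i$ is short or smooth. Split the variables into ranges $n_i\sim N_i$ with $\prod N_i\asymp D$, and let $N_1$ be the largest.

If $N_1>D^{2/3}$, then $g_1$ is smooth, and the other variables have product $m\ll D^{1/3}$. Partial summation and (4) give a contribution
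$$\lessapprox D^{1/3}(x/E)^{1/2}+E\ll x^{65/144}+E\ll E.$$

If $N_1\le D^{2/3}$, then some subproduct of the $N_i$ lies in $[D^{1/3},D^{2/3}]$. Indeed, either $N_1$ does, or all $N_i<D^{1/3}$ and we multiply them until the product first reaches $D^{1/3}$. Corollary 5 applies, with $M$ the smaller of this subproduct and its complement. This proves (13).

It remains to reduce each factor of $f$, on $[1,2D]$, to short and smooth functions.

* Let $\mu_Y$ be the restriction of $\mu$ to $n\le Y$, and let $\iota$ be the identity for convolution. The function $(\iota-\mu_Y*\mathbf 1)^{*3}$ vanishes on $[1,2D]$. Convolving with $\mu$ gives Heath-Brown's identity [6] on that range:
$$\mu=3\mu_Y-3\mu_Y^{*2}*\mathbf 1+\mu_Y^{*3}*\mathbf 1^{*2}.$$
This handles $\mu$ and $\Lambda=\mu*\log$. It also handles $\Lambda(n)n^{-\sigma}$, since multiplication by $n^{-\sigma}$ respects convolution.

* If $g$ is sparse, its restriction to $n\le Y$ is short. The rest contributes to $\mathcal T(f)$ at most
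$$\lessapprox D\sum_{Y<n\le2D}\frac{|g(n)|}n\lessapprox D^{5/6}\le x^{65/144}\le E.$$

* We have $\mathbf 1_{\mathbb P}(n)=\int_0^1\Lambda(n)n^{-\sigma}d\sigma+g(n)$. Here $g(p)=1/p$, $|g|\le1$ on higher prime powers, and $g=0$ elsewhere. So $g$ is sparse.

Thus (5) follows from (13), and Theorem 1 is proved. $\square$

## 7. Divisor sums on average over $h$

The parameters in this section are independent of those above, and $C_0$ is a sufficiently large absolute constant.

**Proposition 6.** *Let $1\le H,L,Q,z\le x$ and $0\le\delta\le1$. Put*
$$X=Hz/L,\qquad P=QX/L,\qquad Z=L/(PQ).$$
*Suppose that*
$$P\ge\max(H,C_0),\qquad Z\ge H^2x^{1/9},\qquad L\ge Q^2x^{1/9}.\tag{14}$$
*For weights $w_h$ supported in $[1/2,2]$, let*
$$S_h=\sum_\ell\tau(\ell)w_h(\ell/L)\,e\Big(-\frac{hz}{\ell+\delta}\Big).$$
*Then*
$$\Big(\frac1H\sum_{h\sim H}|S_h|\Big)^2\lessapprox\Big(1+\frac LX\Big)\Big(\frac{L^2}{HQ}+X\sqrt{LQ}\Big).$$

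*Proof.* **Step 1: dissection.** Let $q$ be a prime in $(Q,2Q]$. The letter $p$ denotes an integer, not necessarily prime. Fix a weight $\chi$ supported in $[1,3]$ with $\sum_{p\in\mathbb Z}\chi(t-p)=1$. For $q\nmid p$, put
$$\chi_{p,q}(y)=\chi(y)+\mathbf 1_{q\mid p+1}\,\chi(y-1).$$
These weights are supported in $[1,4]$, and $\sum_{q\nmid p}\chi_{p,q}(t-p)=1$.

For an index $\mathbf i=(h,q,p)$ with $q\nmid p$, define
$$y(t)=\frac{qhz}{(t+\delta)^2}-p,\qquad F(\zeta)=-\frac{hz}{\zeta^2+\delta}-\frac{p\zeta^2}q,$$
$$g_{\mathbf i}(t)=w_h(t/L)\,\chi_{p,q}(y(t))\,e(F(\sqrt t)).$$
Then, for each $q$,
$$S_h=\sum_{p\asymp P,\ q\nmid p}S_{\mathbf i},\qquad S_{\mathbf i}=\sum_\ell\tau(\ell)e(p\ell/q)g_{\mathbf i}(\ell).\tag{15}$$

Let $t_0\asymp L$ be the positive zero of $y$. Write $\zeta=\sqrt t=\sqrt{t_0}+u\sqrt L/P$, so that $u\ll1$ on the support of $g_{\mathbf i}$. For bounded $u$ we have $y(\zeta^2)\ll1$. Direct differentiation, using $P\le L$, gives
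$$F'(\zeta)=\frac{2\zeta y(\zeta^2)}q,\qquad F''(\zeta)=-\frac{8p+O(1)}q,\qquad F^{(r)}(\zeta)\ll_r XL^{-r/2}.\tag{16}$$
Put $\phi(u)=(F(\zeta)-F(\sqrt{t_0}))/Z$. Since $Z=X/P^2$, all derivatives of $\phi$ are bounded and $|\phi''|\asymp1$. On the support of $g_{\mathbf i}$, the derivative $\phi'$ is positive and $\asymp1$.

**Step 2: Voronoi summation.** Let $p\bar p\equiv1\pmod q$. Voronoi's formula [9, §4.5] reads
$$\begin{aligned}S_{\mathbf i}={}&\frac1q\int\Big(\log\frac t{q^2}+2\gamma\Big)g_{\mathbf i}(t)\,dt\\&+\frac1q\sum_{k\ge1}\tau(k)\int g_{\mathbf i}(t)\Big\{4e\Big(\frac{\bar pk}q\Big)K_0\Big(\frac{4\pi\sqrt{kt}}q\Big)-2\pi e\Big(-\frac{\bar pk}q\Big)Y_0\Big(\frac{4\pi\sqrt{kt}}q\Big)\Big\}dt.\end{aligned}$$
The first integral is negligible by (B). The $K_0$ terms are negligible by exponential decay, since $L\ge Q^2x^{1/9}$.

For $v\ge1$ we have $Y_0(2\pi v)=v^{-1/2}\sum_\pm B_\pm(v)e(\pm v)$, where $v^rB_\pm^{(r)}(v)\ll_r1$. Put $s=\sqrt k$. Up to terms independent of $u$, the two resulting phases are
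$$Z(\phi(u)\pm\xi u),\qquad\xi=\frac{2Qs}{q\sqrt L}.$$
By (B), only the minus sign with $k\asymp L$ matters. There we apply (C). The normalizing factor is
$$Q^{-1}\cdot(Q/L)^{1/2}\cdot(L/P)\cdot Z^{-1/2}=P^{-1/2}.$$
Thus, up to a negligible error,
$$S_{\mathbf i}=P^{-1/2}\sum_k\tau(k)A_{\mathbf i}\big(\sqrt{k/L}\big)\,e\big(\theta_{\mathbf i}(\sqrt k)-\bar pk/q\big).\tag{17}$$
Here $A_{\mathbf i}$ is a weight, and $\theta_{\mathbf i}(s)=F(\zeta)-2s\zeta/q$, evaluated where $F'(\zeta)=2s/q$.

For $s\asymp\sqrt L$, this point has $y(\zeta^2)\asymp1$. So $\zeta=(qhz/p)^{1/4}(1+O(1/P))$. Moreover, $\theta_{\mathbf i}'=-2\zeta/q$ and $\theta_{\mathbf i}''=-4/(q^2F''(\zeta))$. Set
$$\beta_{\mathbf i}=\Big(\frac{hz}{pq^3}\Big)^{1/4}\asymp\frac{\sqrt L}Q.$$
Then (16) gives
$$\theta_{\mathbf i}'=-2\beta_{\mathbf i}+O\Big(\frac{\sqrt L}{PQ}\Big),\qquad\theta_{\mathbf i}''=\frac1{2pq}+O\Big(\frac1{P^2Q}\Big),\qquad\theta_{\mathbf i}^{(r)}\ll_r ZL^{-r/2}\quad(r\ge2).\tag{18}$$
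The last bound holds because $\theta_{\mathbf i}$ differs from $Z(\phi(u_\xi)-\xi u_\xi)$ by an affine function of $s$.

**Step 3: Cauchy and Poisson.** Write $|S_h|=\epsilon_hS_h$ with $|\epsilon_h|=1$, and insert (15) and (17). Sum over $h$ and over the $\gg Q/\log2Q$ primes $q$. Apply Cauchy's inequality in $k\asymp L$ to remove $\tau(k)$, expand the square, and apply Poisson summation in $k$. Up to a negligible error,
$$\Big(Q\sum_{h\sim H}|S_h|\Big)^2\lessapprox\frac LP\sum_{\mathbf i}\sum_{\mathbf i'}\ \sum_{\alpha\in\,\overline{p'}/q'-\bar p/q+\mathbb Z}|I_{\mathbf i,\mathbf i'}(\alpha)|.\tag{19}$$
Here $\mathbf i'=(h',q',p')$, and for a weight $A_{\mathbf i,\mathbf i'}$,
$$I=I_{\mathbf i,\mathbf i'}(\alpha)=\sqrt L\int A_{\mathbf i,\mathbf i'}(s/\sqrt L)\,e(\vartheta(s))\,ds,\qquad\vartheta(s)=\alpha s^2+\theta_{\mathbf i}(s)-\theta_{\mathbf i'}(s).$$
Trivially $I\ll L$. By (18), in the variable $\sigma=s/\sqrt L$ the phase has first derivative
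$$2\alpha L\sigma-2\sqrt L(\beta_{\mathbf i}-\beta_{\mathbf i'})+O(Z),$$
and its higher derivatives are $O(|\alpha|L+Z)$. Note that $\sqrt L\,\beta_{\mathbf i}\asymp L/Q=PZ$.

Let $C$ be a large constant. By (B), the terms with $|\alpha|>C/Q$ are negligible in total. Also by (B), a term with $|\alpha|\le C/(PQ)$ is negligible unless
$$\beta_{\mathbf i'}/\beta_{\mathbf i}=1+O(1/P).\tag{20}$$

**Step 4: counting.** Fix $\mathbf i$. The number $\alpha+\bar p/q$ is a reduced fraction with denominator $q'\le2Q$, and it determines $q'$ and $p'\bmod q'$. Distinct fractions with denominators at most $2Q$ are at least $1/(4Q^2)$ apart. Hence, for every $\eta>0$,
$$\#\{(q',p',\alpha):0<|\alpha|\le\eta\}\ll\eta Q^2(1+P/Q)=\eta Q(P+Q).\tag{21}$$
We split the sum over $\mathbf i'$ and $\alpha$ into three ranges.

*(a) $C/(PQ)<|\alpha|\le C/Q$.* By (18), $|\vartheta''|\ge|\alpha|$. So (A) gives $I\ll(L/|\alpha|)^{1/2}$. Summing over $h'$, and dyadically over $\alpha$ with (21), gives $O(H(P+Q)\sqrt{LQ})$.

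*(b) $0<|\alpha|\le C/(PQ)$.* By (21), there are $O(1+Q/P)$ triples $(q',p',\alpha)$. For each, (20) leaves $O(1+H/P)=O(1)$ values of $h'$. The contribution is $O((1+Q/P)L)$.

*(c) $\alpha=0$.* Then $q'=q$, and (20) gives $p'=ph'/h+O(1)$. So each $h'$ allows $O(1)$ values of $p'$. The terms with $|h-h'|$ bounded contribute $O(L)$.

If $|h-h'|$ exceeds a large constant, then $P\ge H$ implies $|p-p'|\gg P|h-h'|/H\ge|h-h'|$. The main terms in (18) then dominate, and
$$|\vartheta''|\gg\frac{|p-p'|}{P^2Q}\gg\frac{|h-h'|}{HPQ}.$$
By (A) and (14), these terms contribute
$$\ll\sum_{h'\ne h}\Big(\frac{LHPQ}{|h-h'|}\Big)^{1/2}\ll\frac{LH}{\sqrt Z}\le L.$$

The total for fixed $\mathbf i$ is therefore $\ll(1+Q/P)(L+HP\sqrt{LQ})$. There are $O(HPQ)$ indices $\mathbf i$, so (19) gives
$$\Big(\frac1H\sum_{h\sim H}|S_h|\Big)^2\lessapprox\frac L{HQ}\Big(1+\frac QP\Big)\big(L+HP\sqrt{LQ}\big).$$
Since $P/Q=X/L$, this is the assertion. $\square$

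## 8. Proof of Theorem 2

We return to the notation of Section 3, with $E=x^{4/9}$ and $W=x^{1/9}$. Thus $D,X\le x^{5/9}$.

If $WU<C_0$, then $\Psi_h(d)\ll U$ gives $\mathcal T(f)\lessapprox D/W\le E$. We may therefore assume $WU\ge C_0$.

Since $2^{\omega(d)}=\sum_{b^2\ell=d}\mu(b)\tau(\ell)$, both functions satisfy $\mathcal T(f)\le\sum_{b\le\sqrt{2D}}\mathcal T_b$, where
$$\mathcal T_b=\frac1H\sum_{h\sim H}\Big|\sum_\ell\tau(\ell)w(\ell/L)\Psi_h(b^2\ell)\Big|,\qquad L=D/b^2.$$
It suffices to prove $\mathcal T_b\lessapprox E/b$.

Put $z=x/b^2$, so that $Hz/L=X$, and put $U_0=\min(1,U)$. If $U>1$, we treat the two terms of $\Psi_h$ separately. If $U\le1$, then
$$w(d/D)\Psi_h(d)=Uw_h(d/D)e(hx/d)$$
with weights $w_h$. In either case, after conjugation, $\mathcal T_b$ is bounded by the sum of at most two expressions
$$\frac{U_0}H\sum_{h\sim H}|S_h|,$$
where $S_h$ has the form in Proposition 6 and $\delta\in\{0,b^{-2}\}$.

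**The range $b^2\le W$.** Take $Q=W/b^2$. Then $P=WU\ge C_0$, and $P=HWx/D^2\ge H$. Since $D\ge HE$,
$$Z=\frac{D^3}{W^2Hx}\ge\frac{H^2E^3}{W^2x}=H^2x^{1/9},\qquad\frac L{Q^2}\ge\frac D{W^2}\ge x^{2/9}.$$
So (14) holds. Also $L/X\le1/U$, whence $U_0^2(1+L/X)\le2U_0$. Proposition 6 gives
$$\mathcal T_b^2\lessapprox\frac{UL^2}{HQ}+X\sqrt{LQ}=\frac{x/W+X\sqrt{DW}}{b^2}\le\frac{x^{8/9}+x^{5/9}x^{1/3}}{b^2}=\frac{2E^2}{b^2}.$$

**The range $b^2>W$.** Cauchy's inequality in $\ell$ gives
$$\Big(\sum_{h\sim H}|S_h|\Big)^2\lessapprox L\sum_{h,h'\sim H}\Big|\sum_\ell w_h(\ell/L)\overline{w_{h'}(\ell/L)}\,e\Big(\frac{(h'-h)z}{\ell+\delta}\Big)\Big|.$$
For $h=h'$, the inner sum is $O(L)$. For $h\ne h'$, (A) bounds it by
$$\ll X^{1/2}+L(x/D)^{-1/2}\le X^{1/2}+L/H,$$
because $x/D\ge E\ge H^2$. Hence
$$\mathcal T_b^2\lessapprox\frac{UL^2}H+LX^{1/2}\le\frac x{b^4}+\frac{x^{5/6}}{b^2}\ll\frac{E^2}{b^2}.$$

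Summing $\mathcal T_b\lessapprox E/b$ over $b$ proves (5), and with it Theorem 2. $\square$
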